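# Clebsch–Gordan transforms for arbitrary irreps and the implementation of all unitary-equivariant and permutation-invariant quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mančinska and Theil classified the unitary-equivariant and permutation-invariant channels from $m$ to $n$ qudits of dimension $d$. Their implementation needs a resource state for which no general preparation is known. We replace this state by the bare parameters of the channel. Our tool is an efficient circuit for the Clebsch–Gordan transform of two arbitrary irreps of $U(d)$, with multiplicities labelled by Littlewood–Richardson tableaux. It works by transporting a basis from the crystal limit $q=0$ of the quantum group to $q=1$. Given its parameters in this basis, every channel in the class has a streaming implementation with $\tilde O(md^4+n^2d^7)$ gates and $\tilde O(d^2)$ qubits. Conversely, any circuit for the channel prepares these parameters with polynomial overhead. We also give an implementation with $\mathrm{poly}(m,n,\log d,\log(1/\epsilon))$ gates.

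## 1. Introduction

An optimal cloner turns $m$ copies of an unknown state into $n$ approximate copies [26]. It ignores the order of its inputs and outputs, and it commutes with a change of basis applied to every qudit. Purity amplification and many other tasks on $\rho^{\otimes m}$ share these two symmetries, called *permutation-invariance* and *unitary-equivariance*.

Both are organized by Schur–Weyl duality,
$$(\mathbb C^d)^{\otimes m}\cong\bigoplus_{\lambda\vdash_d m}\mathcal P_\lambda\otimes\mathcal Q_\lambda ,$$
where $\mathcal P_\lambda$ and $\mathcal Q_\lambda$ are irreps of $S_m$ and $U(d)$. Mančinska and Theil [1] showed that every extremal channel with both symmetries has three stages. It reduces the input to an irrep $\mathcal Q_\lambda$. It then embeds $\mathcal Q_\lambda$ into a product $\mathcal Q_\eta\otimes\mathcal Q_\mu$ and discards $\mathcal Q_\eta$. Finally, it expands $\mathcal Q_\mu$ into $n$ qudits.

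The outer stages are efficient [1, 3]. The middle stage is a general Clebsch–Gordan (CG) transform. In [1] it is reduced to a resource state, a particular superposition of paths of Young diagrams. The admissible superpositions can form an exponentially small fraction of the path space, and [1] expects their preparation to be hard in general. That work asks whether general CG transforms are efficient, and whether the dependence on $d$ can be made polylogarithmic.

Efficient CG transforms are known when one factor is $\mathbb C^d$ [2] or its dual [4, 5]. Schmidhuber and Harrow [8] recently covered all symmetric powers, at a cost polylogarithmic in the highest weights. Li, Theil, Harrow and Chuang [7] implemented multi-output purity amplification, whose output irrep is also a symmetric power. All of these couplings are multiplicity-free. For general pairs one can project onto a multiplicity space inside a larger register [10], but this gives no basis and no way to prepare a vector in the space. Yoshida and Murao [9] record that no circuit for general pairs is known. The Schur transform can be made polylogarithmic in $d$ [6], while the dual CG circuits of [4, 5] are polynomial in $d$.

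Our contributions are the following.

**Contribution I: General CG transforms.** (Theorem 1) We give a polynomial-size circuit for the CG transform of two arbitrary irreps of $U(d)$. Every Littlewood–Richardson (LR) tableau labels one copy of the corresponding irrep.

**Contribution II: All channels.** (Theorem 2) We implement every channel in the class from its classification data alone, with memory polylogarithmic in $m$ and $n$. A channel has polynomial-size circuits if and only if these data, viewed as quantum states, do.

**Contribution III: Large local dimension.** (Theorem 3) We implement every channel in the class with a number of gates polylogarithmic in $d$.

Several ideas come from earlier work. Date, Jimbo and Miwa [11] found that $q$-deformed CG coefficients become Schensted insertion at $q=0$, and Berg [12] turned this into a quantum circuit at fixed $q$. Moving a state along a chain of nearby projectors goes back to Aharonov and Ta-Shma [13]. Reduction to highest weight vectors is used in [8], as is transport in a parameter (there, of the Hahn transform). To our knowledge, the use of transport in $q$ to resolve multiplicities is new.

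Section 2 states the results and Section 3 discusses them. Section 4 collects the background. Section 5 constructs the CG transform, Section 6 implements the channels, and Section 7 gives applications.

## 2. Technical results

Let $V=\mathbb C^d$ with $d\ge2$, and let $N=m+n$. The notation $\tilde O$ hides factors polylogarithmic in $d$, $m$, $n$, $1/\epsilon$ and the entries of the highest weights.

**Definition 1.** $\mathcal C^d_{up}(m,n)$ is the set of channels $\Phi$ from $V^{\otimes m}$ to $V^{\otimes n}$ such that
$$\Phi(U^{\otimes m}\varrho\,U^{*\otimes m})=U^{\otimes n}\Phi(\varrho)U^{*\otimes n},\qquad \Phi(\sigma\varrho\sigma^*)=\Phi(\varrho)=\sigma'\Phi(\varrho)\sigma'^*$$
for all $U\in U(d)$, $\sigma\in S_m$ and $\sigma'\in S_n$.

### 2.1 General Clebsch–Gordan transforms

Let $\mathrm{LR}^\nu_{\lambda,\mu}$ be the set of LR tableaux of shape $\nu/\lambda$ and content $\mu$. All irreps carry their Gel'fand–Tsetlin (GT) bases.

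**Theorem 1.** Let $\lambda$ be any highest weight of $U(d)$ and let $\mu\vdash_d n$. There is a unitary intertwiner
$$U^{\lambda,\mu}_{\rm CG}:\mathcal Q_\lambda\otimes\mathcal Q_\mu\to\bigoplus_\nu\mathbb C^{\mathrm{LR}^\nu_{\lambda,\mu}}\otimes\mathcal Q_\nu ,$$
independent of $\epsilon$, such that it and its inverse can be implemented with error $\epsilon$ using $\tilde O(d^2)$ qubits and $\tilde O(n^2d^7)$ gates.

Every highest weight becomes a partition after a twist by a power of the determinant, so the theorem covers all pairs of irreps. The size of $\lambda$ enters only through its logarithm.

### 2.2 Implementation of all channels

The classification in [1] describes a channel by one density matrix $\omega_\lambda$ for each $\lambda\vdash_d m$ (Fact 1 below). We write it in the basis of Theorem 1 and call it the *program state*. It is a state on labels $|\mu,\eta,L\rangle$ with $L\in\mathrm{LR}^\lambda_{\eta,\mu}$, and it occupies $O(d^2\log N)$ qubits. For an extremal channel, $\mu$ and $\eta$ are fixed by $\lambda$, and $\omega_\lambda$ is the multiplicity vector $|\psi_\lambda\rangle$ of [1].

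**Theorem 2.** Let $\Phi\in\mathcal C^d_{up}(m,n)$ have program states $\omega_\lambda$.

(a) There is a streaming algorithm, the same for all $\Phi$, that reads the inputs, announces $\lambda$, consumes one copy of $\omega_\lambda$ and emits the outputs. It implements $\Phi$ with error $\epsilon$ in diamond norm, using $\tilde O(d^2)$ qubits and $\tilde O(md^4+n^2d^7)$ gates.

(b) Suppose that a circuit with $T$ gates implements $\Phi$ with error $\epsilon$. Then each $\omega_\lambda$ can be prepared with error $2\epsilon$ in trace norm using $T+\mathrm{poly}(d,N,\log(1/\epsilon))$ gates.

Unlike a resource state, a program state has no hidden constraint to satisfy: every state on the labels is allowed. In particular, a classical choice of one tableau for each $\lambda$ specifies an extremal channel, and no state preparation is needed for it. Part (b) shows that the remaining cost, that of preparing $\omega_\lambda$, is inherent in the channel.

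### 2.3 Large local dimension

**Theorem 3.** For all $d,m,n$, the multiplicity spaces have orthonormal bases labelled by LR tableaux with the following property. Every $\Phi\in\mathcal C^d_{up}(m,n)$ can be implemented with error $\epsilon$ from one copy of its program state in these bases, using $\mathrm{poly}(N,\log d,\log(1/\epsilon))$ gates.

| Algorithm | Channels | Additional input | Memory | Gates |
|---|---|---|---|---|
| [1] | extremal | resource state | $\tilde O(d^2+dN)$ | $\tilde O(Nd^4)$ |
| [7] | purity amplification | none | $\tilde O(d^2)$ | $\tilde O(Nd^4)$ |
| Theorem 2 | all | program state | $\tilde O(d^2)$ | $\tilde O(md^4+n^2d^7)$ |
| Theorem 3 | all | program state | $\mathrm{poly}(N,\log d)$ | $\mathrm{poly}(N,\log d)$ |

*Table 1. Worst-case costs for inputs of full rank, excluding the preparation of the additional input.*

## 3. Discussion

**General CG transforms.** Computing LR coefficients is #P-hard [27]. This does not conflict with Theorem 1, because the circuit uses tableaux as labels and never counts them. The basis is defined by our construction, and we do not claim that it agrees with any earlier basis.

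**Channels.** Theorems 2 and 3 answer the two questions from [1] quoted above. They implement a given channel, and they do not find the optimal channel for a given task. For the special channels treated in [1, 7], the earlier circuits are faster.

The following questions remain open.

**Dependence on $\mu$.** We do not know whether Theorem 1 can be made polylogarithmic in $|\mu|$, as [8] achieves for symmetric powers.

**The case $d\gg N$.** The algorithm of Theorem 3 is not streaming, and for $d>9N^3$ its basis need not be that of Theorem 2. We prove the converse in Theorem 2(b) only with overhead polynomial in $d$.

## 4. Mathematical preliminaries and notation

### 4.1 Circuits

*Errors.* Isometries are approximated in operator norm, with ancillas that start and end in $|0\rangle$. Errors add under composition. We therefore describe exact circuits, and implement each block with error $\epsilon$ divided by the number of blocks.

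*Streaming.* A streaming algorithm reads its inputs one at a time, emits its outputs one at a time, and may reset qubits.

*Tests.* A *test* for a projector $P$ is a unitary that flips a qubit exactly on the range of $P$.

### 4.2 Staircases and tableaux

*Irreps.* A *staircase* is a non-increasing vector $\lambda\in\mathbb Z^d$. It labels the irrep $\mathcal Q_\lambda$, whose dual is labelled by $\bar\lambda=(-\lambda_d,\dots,-\lambda_1)$. We write $\lambda\vdash_d m$ if $\lambda$ is a partition of $m$. The GT basis consists of interlacing arrays $M=(M_{s,k})_{1\le s\le k\le d}$ whose level $k=d$ is $\lambda$. For partitions these arrays are semistandard tableaux. The highest weight pattern is denoted by $Y_\lambda$.

*LR tableaux.* We store $L\in\mathrm{LR}^\nu_{\lambda,\mu}$ as the matrix of non-negative integers $L_{ij}$, the number of letters $j$ in row $i$. Its row sums are $\nu_i-\lambda_i$, its column sums are $\mu_j$, and
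$$\sum_{i'\le i}L_{i',j+1}\le\sum_{i'<i}L_{i'j},\qquad \lambda_{i+1}+\sum_{j'\le j}L_{i+1,j'}\le\lambda_i+\sum_{j'<j}L_{ij'}. \tag{1}$$
Let $T_L$ be the filling of shape $\mu$ with $L_{ij}$ letters $i$ in row $j$. The first condition in (1) says that $T_L$ is semistandard. Its GT pattern consists of partial sums of $L$.

*Paths.* $\mathcal P_{\lambda\to\nu}$ has an orthonormal basis of paths $\pi=(\tau^0,\dots,\tau^n)$ of staircases from $\lambda$ to $\nu$ that add one box per step. We encode a path by the rows of the added boxes.

### 4.3 The classification

Let $\mathcal S_m$ be the channel that applies the Schur transform, measures $\lambda$ and discards $\mathcal P_\lambda$. Let $\mathcal D_m$ append a maximally mixed state on $\mathcal P_\lambda$ and invert the Schur transform. Both have streaming implementations with $\tilde O(d^2)$ qubits and $\tilde O(md^4)$ gates [1, 3].

For each triple $(\lambda,\eta,\mu)$, fix a basis of intertwiners $\iota_L:\mathcal Q_\lambda\to\mathcal Q_\eta\otimes\mathcal Q_\mu$, indexed by $L\in\mathrm{LR}^\lambda_{\eta,\mu}$, with $\iota_L^*\iota_{L'}=\delta_{LL'}\mathbb 1$. Our $\eta$ is the $\bar\gamma$ of [1].

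**Fact 1** ([1, Section V and Appendix]). The channels in $\mathcal C^d_{up}(m,n)$ are exactly the maps $\mathcal D_n\circ(\bigoplus_\lambda\Phi_\lambda)\circ\mathcal S_m$ with
$$\Phi_\lambda(\varrho)=\bigoplus_{\mu\vdash_d n}\ \sum_{\eta,L,L'}\langle\mu,\eta,L|\omega_\lambda|\mu,\eta,L'\rangle\ \mathrm{tr}_{\mathcal Q_\eta}[\iota_L\varrho\,\iota_{L'}^*]. \tag{2}$$
Here $\omega_\lambda$ is a density matrix that is block diagonal in $(\mu,\eta)$, and it is determined by the channel. The channel is extremal if and only if every $\omega_\lambda$ is pure.

### 4.4 The quantum group

For $q>0$ let $[r]=(q^r-q^{-r})/(q-q^{-1})$, with all formulas at $q=1$ understood as limits. The quantum group $U_q(\mathfrak{gl}_d)$ acts irreducibly on the same Hilbert space $\mathcal Q_\lambda$ by the $q$-deformed GT formulas [14, §7.3]. The generators $X_i^\pm$ are adjoint to each other, and their matrices are invariant under $q\to1/q$. Each GT vector keeps its weight, and $Y_\lambda$ remains the highest weight vector.

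We use the coproduct $X_i^\pm\otimes q^{-H_i/2}+q^{H_i/2}\otimes X_i^\pm$, so exchanging two tensor factors replaces $q$ by $1/q$. Tensor products decompose orthogonally, with the same multiplicities as at $q=1$.

**Fact 2** ([11, 14, 15]). The following defines a unitary intertwiner $C_q:\mathcal Q_\kappa\otimes V\to\bigoplus_i\mathcal Q_{\kappa+e_i}$. On $|M\rangle|x\rangle$, it raises one entry $i_k$ of each level $k=x,\dots,d$ by one. The resulting pattern $M'$ has amplitude $\prod_{k=x}^dW_{i_k,i_{k-1}}$, where $i_{x-1}=0$. For the factor at level $k$, set
$$a_s=M_{s,k}-s+1,\qquad b_s=M'_{s,k-1}-s,\qquad A_s=q^{2a_s},\qquad B_s=q^{2b_s}.$$
Then
$$W_{i0}=\left|\frac{\prod_s(A_i-B_s)}{\prod_{l\ne i}(A_i-A_l)}\right|^{1/2},\qquad W_{ij}=\pm\left|\frac{\prod_{s\ne j}(A_i-B_s)\prod_{l\ne i}(A_l-B_j)}{\prod_{l\ne i}(A_i-A_l)\prod_{s\ne j}(B_j-B_s)}\right|^{1/2}, \tag{3}$$
with sign $+$ if and only if $i\le j$. For fixed $a$ and $b$, the entries that correspond to valid patterns form an orthogonal matrix.

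We have absorbed the customary prefactors, which are powers of $q$, into $A$ and $B$. The map $C_1$ is the usual CG transform. Let $T\cdot S$ denote the product of tableaux [16].

**Fact 3** ([11, 12]). For partitions, the limits $C_0$ and $C_\infty$ are column and row insertion:
$$C_0|S\rangle|x\rangle=\pm|x\cdot S\rangle,\qquad C_\infty|S\rangle|x\rangle=\pm|S\cdot x\rangle ,$$
where the summand is given by the shape of the result.

### 4.5 Two algorithmic tools

**Fact 4** (singular vector transformation [17]). Let $P,P'$ be projectors and $U$ a unitary. Suppose that all singular values of $P'UP$ on the range of $P$ are at least $\delta$. Then the polar part of $P'UP$ can be applied to this range with error $\epsilon$. This takes $O(\delta^{-1}\log(1/\epsilon))$ calls to $U$, $U^*$, the two tests and one-qubit gates, and $O(1)$ further qubits.

If $\|P-P'\|\le1/2$ and $U=\mathbb 1$, the singular values are at least $\sqrt3/2$. The polar part $R(P',P)$ is then a unitary from the range of $P$ onto the range of $P'$.

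For standard tableaux $T,T'$ of equal shape, let $E_{T,T'}\in\mathbb C[S_k]$ be the matrix units of Young's orthogonal form [22], and write $E_T=E_{T,T}$.

**Fact 5** (generalized phase estimation [18, 19]). In an efficiently implementable representation of $S_k$, one can efficiently test or measure the $E_T$, and apply $E_{T,T'}$ to the range of $E_{T'}$.

Indeed, applying a uniform superposition of permutations and then the Fourier transform maps $v$ to $\sum_{\alpha,S,T}(\dim\mathcal P_\alpha)^{-1/2}|\alpha,S,T\rangle E_{S,T}v$. One reads or relabels $T$ and then runs this map backwards.

## 5. General Clebsch–Gordan transforms

Fix $\lambda$ and $\mu\vdash_d n$, and set $D=\lambda_1-\lambda_d+n+d$. Equation (3) is invariant under adding a constant to all entries, so we may assume that $\lambda$ is a partition.

We study the projector $P(q)$ onto the highest weight vectors of $\mathcal Q_\lambda\otimes\mathcal Q_\mu$. We show that it can be tested with little memory, that $P(0)$ is diagonal, and that it varies slowly with $q$.

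### 5.1 Moving boxes between two irreps

**Proposition 4.** Let $q\in(0,1]$ be a rational number of polylogarithmic bit length. Then $C_q$ and $C_{1/q}$ can be implemented with $\tilde O(d^2)$ qubits and $\tilde O(d^4)$ gates.

*Proof.* We use the cascade of [2, 12]. For $k=1,\dots,d$, we apply the matrix $W$ of level $k$ to an index register, controlled on two levels of the pattern, and then update level $k$. The letter $k$ enters as the index $j=0$, and larger letters are left alone.

Each entry of $W$ is computed, through its logarithm, with $\tilde O(d)$ gates and qubits. A column $w_j$ can therefore be prepared as a state with $\tilde O(d^2)$ gates. The vectors $(|0\rangle|j\rangle-|1\rangle|w_j\rangle)/\sqrt2$ are orthonormal, and the product of the reflections in them maps $|0\rangle|j\rangle$ to $|1\rangle|w_j\rangle$ [20]. So each level costs $\tilde O(d^3)$ gates. ∎

**Definition 2.** To *absorb* a qudit into $\mathcal Q_\kappa$ is to apply $C_q$ and record the row $i$. To *peel* a qudit off $\mathcal Q_\tau$, let $r$ be the last nonempty row of $\tau$, apply $C_{1/q}^*$ to the summand $\mathcal Q_\tau$ of $\mathcal Q_{\tau-e_r}\otimes V$, and exchange the factors.

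Peeling is an isometric intertwiner $\mathcal Q_\tau\to V\otimes\mathcal Q_{\tau-e_r}$. If we peel a qudit off the second factor and absorb it into the first, $n$ times, we obtain an isometric intertwiner
$$J_q:\mathcal Q_\lambda\otimes\mathcal Q_\mu\to\bigoplus_\nu\mathcal P_{\lambda\to\nu}\otimes\mathcal Q_\nu .$$
Let $\Pi_{\rm hw}$ project each $\mathcal Q_\nu$ onto $Y_\nu$. Since $J_q$ is an intertwiner,
$$P(q)=J_q^*\Pi_{\rm hw}J_q,\qquad \Pi_{\rm hw}J_q=J_qP(q). \tag{4}$$
We define $J_0$ and $P(0)$ as limits.

### 5.2 Erasing the path

The path register of $J_q$ has size linear in $n$. We now show that most of it is in a known state. Let $\mathrm{Sym}^u$ be the unique copy of $\mathcal Q_{(u)}$ in $V^{\otimes u}$.

**Proposition 5.** Absorbing $u$ qudits maps $\mathcal Q_\kappa\otimes\mathrm{Sym}^u$ onto $\bigoplus_\rho|\phi_{\rho/\kappa}\rangle\otimes\mathcal Q_\rho$, where $\rho/\kappa$ runs over the horizontal strips with $u$ boxes. With $x_l=\rho_l-l$ and $y_l=\kappa_l-l$, the unit vectors $|\phi_{\rho/\kappa}\rangle\in\mathcal P_{\kappa\to\rho}$ satisfy
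$$|\phi_{\rho/\kappa}\rangle=\sum_{i:\rho_i>\kappa_i}\sqrt{p_i}\,|\phi_{(\rho-e_i)/\kappa}\rangle|i\rangle,\qquad p_i=\frac1{[u]}\,\frac{\prod_l[x_i-y_l]}{\prod_{l\ne i}[x_i-x_l]}. \tag{5}$$

*Proof.* By Pieri's rule and Schur's lemma, the image has the stated form for some unit vectors. We determine them from a single input. Take a pattern $M$ of $\mathcal Q_\kappa$ whose level $d-1$ is $(\rho_2,\dots,\rho_d)$, and absorb $|d\rangle^{\otimes u}\in\mathrm{Sym}^u$. Only the top level changes, and a path to $\rho$ receives the product of the coefficients $W_{i0}$ along it. These are positive, because $b_{i-1}>a_i>b_i$ whenever a box of $\rho/\kappa$ is added to row $i$. Let $w(\pi)$ be the square of this product. Then $|\phi_{\rho/\kappa}\rangle$ is proportional to $\sum_\pi\sqrt{w(\pi)}|\pi\rangle$.

Next, $x_1\ge y_1>x_2\ge y_2>\cdots$ shows that $p_i\ge0$, with equality exactly when $\rho_i=\kappa_i$. The function
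$$z^{-1}\prod_l\frac{z-q^{2y_l}}{z-q^{2x_l}}$$
has residue $q^{-2u}$ at $0$ and residue $(1-q^{-2u})p_i$ at $q^{2x_i}$. Its finite residues sum to $1$, so $\sum_ip_i=1$. Hence the product $p(\pi)$ of the $p_i$ along a path is a probability distribution on the paths from $\kappa$ to $\rho$.

It remains to show that $w$ and $p$ are proportional. Any two paths are connected by exchanges of consecutive steps in distinct rows $i$ and $l$. Consider one exchange, and let $\delta=a_i-a_l$ before the two steps. The numerators of $W_{i0}$ and $p_i$ depend only on the box that is added, so only the denominators matter. The ratio of "$i$ then $l$" to "$l$ then $i$" is
$$\left|\frac{A_i-q^2A_l}{A_l-q^2A_i}\right|=\left|\frac{[\delta-1]}{[\delta+1]}\right|\ \text{ for } w,\qquad \left|\frac{[1-\delta][\delta]}{[\delta+1][-\delta]}\right|\ \text{ for } p .$$
The two ratios agree. ∎

**Proposition 6.** For $q$ as in Proposition 4, there is an isometric intertwiner
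$$\hat J_q:\mathcal Q_\lambda\otimes\mathcal Q_\mu\to\bigoplus_\nu\mathcal R_\nu\otimes\mathcal Q_\nu ,$$
where $\mathcal R_\nu$ stores at most $d$ staircases. Both $\hat J_q$ and a test for $P(q)$ can be implemented with $\tilde O(d^2)$ qubits and $\tilde O(nd^4)$ gates.

*Remark.* At $q=1$, a compressed embedding of this kind can also be built from the Howe transform of [8]. We need it for all $q$. In either case the map is generally not onto, so it does not yet resolve the multiplicities.

*Proof.* Suppose that $u$ qudits have been peeled from the same row $r$ of $\tau$. The space of intertwiners $\mathcal Q_\tau\to V^{\otimes u}\otimes\mathcal Q_{\tau-ue_r}$ is one-dimensional, because only one path adds $u$ boxes to a single row. By Pieri's rule, it contains an intertwiner into $\mathrm{Sym}^u\otimes\mathcal Q_{\tau-ue_r}$. So the peeled qudits lie in $\mathrm{Sym}^u$.

Let $\kappa$ be the label of the first factor when row $r$ was started, and let $\rho$ be its current label. By Proposition 5, the part of the path between $\kappa$ and $\rho$ is in the state $|\phi_{\rho/\kappa}\rangle$. We store $\kappa$ and omit this part of the path.

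Inductively, after the next absorption the full state is $\sum_{\rho,i}|\phi_{(\rho-e_i)/\kappa}\rangle|i\rangle|v_{\rho,i}\rangle$, of which we hold all but the first factor. By Proposition 5 it also equals $\sum_\rho|\phi_{\rho/\kappa}\rangle|v_\rho\rangle$, and so (5) gives $v_{\rho,i}=\sqrt{p_i}\,v_\rho$. Thus, controlled on $\kappa$ and $\rho$, the row register is in the state $\sum_i\sqrt{p_i}|i\rangle$. We unprepare it with $\tilde O(d^2)$ gates.

Only one staircase per row of $\mu$ is kept, and this defines $\hat J_q$. It satisfies (4) in place of $J_q$. We can therefore test $P(q)$ by applying $\hat J_q$, testing $\Pi_{\rm hw}$ and undoing $\hat J_q$. ∎

### 5.3 Transport from the crystal limit

**Proposition 7.** $P(0)$ is the projector onto the span of the vectors $|Y_\lambda\rangle|T_L\rangle$ with $L\in\bigcup_\nu\mathrm{LR}^\nu_{\lambda,\mu}$.

*Proof.* By Fact 3, peeling at $q=0$ writes $T=T'\cdot x$, and absorbing replaces $S$ by $x\cdot S$. The product $T\cdot S$ is unchanged, so $J_0|S\rangle|T\rangle=\pm|\pi\rangle|T\cdot S\rangle$ for some path $\pi$. As $J_0$ is an isometry, $P(0)$ is diagonal. It selects the pairs for which $T\cdot S$ is a highest weight tableau.

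This happens exactly when the row word of $T$, followed by that of $S$, is a reverse lattice word [16, §5.2]. That forces $S=Y_\lambda$. The remaining condition on $T=T_L$ is the second inequality in (1). ∎

**Proposition 8.** Let $\theta(q)=(1-q+1/D)^{-1}$. For $q\in[0,1]$,
$$\left\|\frac{\mathrm dP}{\mathrm dq}\right\|\le168\,nd^3\,\theta(q).$$

*Proof.* Let $g_r(q)=1+q^2+\dots+q^{2r-2}$. Each nonzero difference in (3) is, up to sign, $(1-q^2)g_r(q)$ times an even power of $q$, with $1\le r\le D$. The factors $1-q^2$ cancel. So every nonzero entry of $W$, at parameter $q$ or $1/q$, equals $\pm f(q)$ with
$$f(q)=q^cG(q),$$
where $c$ is an integer and $G$ is a product of at most $4d$ factors $g_r^{\pm1/2}$. By orthogonality, $f\le1$ for all $q>0$. Since $G(0)=1$, it follows that $c\ge0$.

We have $0\le g_r'/g_r\le2D$ for all $x\ge0$, and $g_r'/g_r\le1/(1-x)$ for $0\le x<1$. Hence $g_r'/g_r\le3\theta$ and $|G'/G|\le6d\theta$ on $[0,1+1/D)$.

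Set $h=1/(12d\theta(q))$. On $[q,q+h]$ we have $\theta\le2\theta(q)$, so $|G'/G|\le1/h$ and $G(q)\le3G(q+h)$. Convexity gives $cq^{c-1}\le(q+h)^c/h$. Therefore
$$|f'(q)|\le\frac{3f(q+h)}h+6d\theta(q)f(q)\le42\,d\,\theta(q).$$

The matrix $W$ has size at most $d\times d$, so $\|W'\|\le42d^2\theta$. Up to fixed relabellings, $J_q$ is a product of $2nd$ block-diagonal maps with blocks $W$ or $W^*$. Thus $\|J_q'\|\le84nd^3\theta$, and (4) gives the claim. ∎

*Proof of Theorem 1.* Cut $[0,1]$ at the points $1-2^{-s}$ for $1\le s\le\lceil\log_2D\rceil$. On each piece, the length times the maximum of $\theta$ is at most $1$. Divide each piece into $336nd^3$ equal parts. This gives a grid $0=q_0<\dots<q_K=1$ with $K=O(nd^3\log D)$, and Proposition 8 shows that
$$\|P(q_t)-P(q_{t-1})\|\le1/2 .$$
Define
$$|h_L\rangle=R\big(P(q_K),P(q_{K-1})\big)\cdots R\big(P(q_1),P(q_0)\big)\,|Y_\lambda\rangle|T_L\rangle .$$
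Every $P(q)$ preserves weights, and hence so does every factor $R$. By Proposition 7, the vectors $h_L$ with $L\in\mathrm{LR}^\nu_{\lambda,\mu}$ form an orthonormal basis of the highest weight vectors of weight $\nu$ at $q=1$.

Let $\iota_L:\mathcal Q_\nu\to\mathcal Q_\lambda\otimes\mathcal Q_\mu$ be the intertwiner with $\iota_L|Y_\nu\rangle=|h_L\rangle$. Then $|L\rangle|M\rangle\mapsto\iota_L|M\rangle$ is a unitary intertwiner, and we define it to be $(U^{\lambda,\mu}_{\rm CG})^*$. We implement it in five steps.

1. Convert $|L\rangle$ reversibly into $|Y_\lambda\rangle|T_L\rangle$.
2. Apply the $K$ factors $R$ by Fact 4, obtaining $|h_L\rangle$. The test for $P(0)$ is classical, and the other tests come from Proposition 6.
3. Apply $\hat J_1$. The result is $|r_L\rangle|Y_\nu\rangle$ for some $r_L\in\mathcal R_\nu$.
4. Erase $Y_\nu$ using the top level of $M$, and move $M$ into its place.
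5. Run $\hat J_1$ backwards.

Since $\hat J_1$ is an intertwiner, $\hat J_1\iota_L|M\rangle=|r_L\rangle|M\rangle$. So step 5 returns $\iota_L|M\rangle$ with clean ancillas.

Step 2 dominates the cost, with $\tilde O(K)$ tests of $\tilde O(nd^4)$ gates each. All tests share the same $\tilde O(d^2)$ qubits. The reversed circuit implements $U_{\rm CG}^{\lambda,\mu}$. ∎

*Remark.* All parameters of the circuit are obtained from $\lambda$ and $\mu$ by arithmetic. After padding with identity steps, it can also be run controlled on $\lambda$ and $\mu$.

## 6. Implementation of all channels

### 6.1 The streaming algorithm and its converse

*Proof of Theorem 2(a).* Apply $\mathcal S_m$, which gives $\lambda$ and a state on $\mathcal Q_\lambda$. Take $\omega_\lambda$ and measure $\mu$ and $\eta$. The entries of $\eta$ lie in $[-n,m]$. Apply $(U_{\rm CG}^{\eta,\mu})^*$ to the tableau register and $\mathcal Q_\lambda$, and discard $\mathcal Q_\eta$. This is the map (2). Finally, apply $\mathcal D_n$. The bounds follow from Theorem 1 and Section 4.3. ∎

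*Proof of Theorem 2(b).* Let $\Omega_\kappa\in\mathcal Q_{\bar\kappa}\otimes\mathcal Q_\kappa$ be the invariant unit vector. For entries of $\kappa$ in $[-n,m]$, Theorem 1 prepares it in polynomial time: after a determinant twist the second factor has at most $dN$ boxes, and $T_L$ is its lowest weight pattern.

Apply $\mathcal S_n\circ\Phi\circ\mathcal D_m$, which equals $\Phi_\lambda$ on $\mathcal Q_\lambda$, to the second half of $\Omega_\lambda$. Suppose first that the program state is the pure state $|\mu,\eta,\psi\rangle$. We then hold $\mu$ and the $\mathcal Q_{\bar\lambda}\otimes\mathcal Q_\mu$ marginal of the invariant vector
$$\Xi=\Big(\mathbb 1\otimes\sum_L\psi_L\iota_L\Big)\Omega_\lambda\in\mathcal Q_{\bar\lambda}\otimes\mathcal Q_\eta\otimes\mathcal Q_\mu .$$

By Schur's lemma, $U_{\rm CG}^{\bar\lambda,\mu}$ maps $\Xi$ to $|\psi'\rangle\otimes\Omega_\eta$ for some $\psi'\in\mathbb C^{\mathrm{LR}^{\bar\eta}_{\bar\lambda,\mu}}$. We apply this transform to our marginal and read off $\eta$. We discard $\mathcal Q_{\bar\eta}$, supply a fresh copy of $\Omega_\eta$ and undo the transform. We now hold all of $\Xi$, and $U_{\rm CG}^{\eta,\mu}$ maps it to $|\psi\rangle\otimes\Omega_\lambda$.

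The procedure does not depend on the program state, so by linearity it outputs $\omega_\lambda$ in general. It calls $\Phi$ once. ∎

### 6.2 Large local dimension

For large $d$ we transport once more, this time in the dimension. Suppose that an isometric intertwiner $\mathcal Q_\tau\to\mathcal Q_{\tau-e_i}\otimes V$ has been chosen for every step. Composing these along a path $\pi$ from $\eta$ to $\lambda$ gives
$$\iota_\pi:\mathcal Q_\lambda\to\mathcal Q_\eta\otimes V^{\otimes n}.$$
These maps form an orthonormal basis of all such intertwiners. Permuting the $n$ qudits therefore defines an action of $S_n$ on $\mathcal P_{\eta\to\lambda}$. If step $j$ adds a box to row $i$, we set $c_j=\tau^j_i-i$.

**Proposition 9.** Let $\delta=c_{j+1}-c_j$, and let $\pi'$ be $\pi$ with steps $j$ and $j+1$ exchanged. The transposition $s_j=(j\ \,j{+}1)$ acts by
$$s_j|\pi\rangle=\delta^{-1}|\pi\rangle+\zeta\sqrt{1-\delta^{-2}}\,|\pi'\rangle \tag{6}$$
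for some phase $\zeta$. For the intertwiners given by $C_1$, we have $\zeta=1$.

*Proof.* This is the standard argument of [22]. Let $G_j$ be the split Casimir operator between qudit $j$ and all factors to its left. It has eigenvalue $c_j$ on $|\pi\rangle$, and $s_jG_{j+1}-G_js_j=\mathbb 1$. This fixes the diagonal entry. Since $s_j$ is unitary and changes only $\tau^j$, equation (6) follows.

If $\pi'$ exists and differs from $\pi$, the two boxes form a horizontal strip. For $C_1$, Proposition 5 with $u=2$ then gives a fixed vector of $s_j$ with two positive entries. This forces $\zeta=1$. ∎

Let $d_0=9N^3$. For $d\ge d_0$, every staircase on a path from $\eta$ to $\lambda$ has the form
$$(\alpha,\beta):=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1),$$
with partitions of sizes $|\alpha|\le m$ and $|\beta|\le n$. Going backwards along the path, a step either removes a box from $\alpha$ or adds a box to $\beta$. In this notation the set of paths does not depend on $d$. Neither does $\mathrm{LR}^\lambda_{\eta,\mu}$, because the two parts of $\lambda/\eta$ share no row or column.

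Fix a standard tableau $T_\alpha$ for each partition $\alpha$. Let $\Pi_{k,l}$ be the projector onto the traceless tensors in $V^{\otimes k}\otimes\bar V^{\otimes l}$. For $k=|\alpha|$ and $l=|\beta|$, the space
$$\mathcal T_{(\alpha,\beta)}=\mathrm{range}\big(\Pi_{k,l}(E_{T_\alpha}\otimes E_{T_\beta})\big)$$
is a copy of $\mathcal Q_{(\alpha,\beta)}$ [21]. It occupies only $O(N\log d)$ qubits.

**Proposition 10.** Let $d\ge d_0$. The one-step intertwiners between the spaces $\mathcal T_\tau$ can be chosen so that $\zeta=1$ in (6), and so that $|\pi\rangle\otimes v\mapsto\iota_\pi v$ can be implemented with $\mathrm{poly}(N,\log d,\log(1/\epsilon))$ gates.

The proof is in the Appendix.

*Proof of Theorem 3.* For $d\le d_0$ we use Theorem 2, so let $d>d_0$. Equation (6) with $\zeta=1$ defines two efficiently implementable representations of $S_n$ on the same path space, one for $d$ and one for $d_0$. Let $E$ and $E^\circ$ be the images of $E_{T_\mu}$ in them. We first show that $\|E-E^\circ\|\le1/2$.

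A box of $\alpha$ with content $c$ has $c_j=c$, and a box of $\beta$ with content $c$ has $c_j=-d-c$. For two steps of the same kind, $\delta$ does not depend on $d$. For two steps of different kinds, $|\delta|\ge d_0-N$ in both representations, with the same sign. The two matrices of $s_j$ therefore differ in norm by at most $\arcsin(1/(d_0-N))\le2/(d_0-N)$.

A Jucys–Murphy element is a sum of fewer than $n$ transpositions, each a product of fewer than $2n$ generators. So its two images $Z$ and $Z^\circ$ satisfy $\|Z-Z^\circ\|\le4n^2/(d_0-N)$. Both have integer spectrum. If $F$ and $F^\circ$ are their spectral projectors for an integer $c$, then
$$\|(\mathbb 1-F^\circ)F\|\le\|(Z^\circ-c)F\|\le\|Z-Z^\circ\| .$$
The same holds with the roles exchanged, so $\|F-F^\circ\|\le\|Z-Z^\circ\|$. Since $E_{T_\mu}$ is a product of $n$ such projectors [22],
$$\|E-E^\circ\|\le\frac{4n^3}{d_0-N}\le\frac12 .$$

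Now work in dimension $d_0$. Map $|L\rangle$ to $|h_L\rangle\in\mathcal Q_\eta\otimes\mathcal Q_\mu$ as in Theorem 1. Expand $\mathcal Q_\mu$ into $n$ qudits along the path $T_\mu$, and absorb them into $\mathcal Q_\eta$. The result is $|r_L^\circ\rangle|Y_\lambda\rangle$, where the $r^\circ_L$ form an orthonormal basis of the range of $E^\circ$. Erase $Y_\lambda$, and apply $R(E,E^\circ)$ by Facts 4 and 5. This produces an orthonormal basis $r_L$ of the range of $E$. The maps
$$\iota_L=\sum_\pi\langle\pi|r_L\rangle\,\iota_\pi$$
then form an orthonormal basis of the intertwiners $\mathcal T_\lambda\to\mathcal T_\eta\otimes\mathcal T_\mu$ in dimension $d$. This is the basis in the theorem.

The channel is implemented as follows.

1. Measure the standard tableau $T$ of the input, of shape $\lambda$, and apply $E_{T_\lambda,T}$. This realizes $\mathcal S_m$.
2. Take $\omega_\lambda$, measure $\mu$ and $\eta$, and apply $|L\rangle\mapsto|r_L\rangle$.
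3. Apply Proposition 10 and discard $\mathcal T_\eta$. This realizes (2).
4. Permute the $n$ outputs uniformly at random. This realizes $\mathcal D_n$.

Each step takes $\mathrm{poly}(N,\log d,\log(1/\epsilon))$ gates. ∎

## 7. Example applications

### 7.1 Channels without multiplicity

**Corollary 11.** Let $\Phi$ be extremal, with given labels $\mu_\lambda,\eta_\lambda$ that satisfy $|\mathrm{LR}^\lambda_{\eta_\lambda,\mu_\lambda}|=1$ for all $\lambda$. Then Theorems 2(a) and 3 implement $\Phi$ with no quantum program state, after a polynomial-time classical computation.

*Proof.* We only need to find the unique tableau. If an LR coefficient equals one, so do all its rescalings [23]. The polytope defined by (1) and the sum conditions is then a single point, which linear programming finds. For $d>d_0$ we solve the program in dimension $d_0$. ∎

This covers optimal cloning [26], where $\lambda=(m)$, $\mu=(n)$ and $\eta=(0,\dots,0,m-n)$. Its gate count is thus polylogarithmic in $d$, a case singled out as open in [1].

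It also covers arbitrary $\lambda$ and $\mu$, with $\bar\eta$ the decreasing rearrangement of $\mu-\lambda$. This component always has multiplicity one [24], and it underlies the generalized cloners of [25].

### 7.2 Restriction to Young subgroups

**Corollary 12.** For $\nu\vdash N$, an $S_m\times S_n$-equivariant unitary
$$\mathcal P_\nu\to\bigoplus_{\lambda\vdash m,\ \mu\vdash n}\mathcal P_\lambda\otimes\mathcal P_\mu\otimes\mathbb C^{\mathrm{LR}^\nu_{\lambda,\mu}}$$
in Young's orthogonal bases can be implemented with $\mathrm{poly}(N,\log(1/\epsilon))$ gates.

*Proof.* Take $d=N$, append $|Y_\nu\rangle$ and invert the Schur transform. Apply Schur transforms to the first $m$ and the last $n$ qudits, followed by $U_{\rm CG}^{\lambda,\mu}$ controlled on $\lambda$ and $\mu$. The composition commutes with $S_m\times S_n$ and with $U(d)$. It therefore returns $|Y_\nu\rangle$ unchanged, and we erase this register. ∎

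## Appendix: Mixed irreps in large dimension

We prove Proposition 10. Here *efficient* means $\mathrm{poly}(N,\log d,\log(1/\epsilon))$ gates. Let $\Omega\in\bar V\otimes V$ be the maximally entangled state, and let $\mathrm{ct}$ denote the sum of the contents of a set of boxes.

*Testing tracelessness.* The traceless tensors form the kernel of $\Gamma=\sum_{a,b}|\Omega\rangle\langle\Omega|_{ab}$, where the sum is over all pairs of a factor $V$ and a factor $\bar V$. The quadratic Casimir operator has eigenvalue
$$d(|\alpha|+|\beta|)+2\,\mathrm{ct}(\alpha)+2\,\mathrm{ct}(\beta)$$
on $\mathcal Q_{(\alpha,\beta)}$. On $V^{\otimes k}\otimes\bar V^{\otimes l}$, it equals the sum of the Casimir operators of the two parts minus $2d\Gamma$.

Each component of $\mathcal Q_\alpha\otimes\mathcal Q_{\bar\beta}$ has a label $(\alpha',\beta')$, obtained by removing the same number $s$ of boxes from $\alpha$ and $\beta$. On this component,
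$$d\,\Gamma=sd+\mathrm{ct}(\alpha/\alpha')+\mathrm{ct}(\beta/\beta') .$$
This vanishes for $s=0$ and is at least $d-N$ otherwise. So the nonzero eigenvalues of $\Gamma$ are at least $1/2$. As $\Gamma$ is a sum of at most $N^2$ efficiently testable projectors, eigenvalue thresholding [17] tests $\Pi_{k,l}$ efficiently. Together with Fact 5, this gives an efficient test for every $\mathcal T_\tau$.

*Removing a box from $\alpha$.* Let $\alpha'=\alpha-x$, and write $T+x$ for the tableau $T$ extended by the box $x$. Apply $E_{T_{\alpha'}+x,\,T_\alpha}$ and take the last factor $V$ as the output. This is an efficient isometric intertwiner from $\mathcal T_{(\alpha,\beta)}$ into $\mathcal T_{(\alpha',\beta)}\otimes V$.

*Adding a box to $\beta$.* Let $\beta'=\beta+y$. We use the positive multiple of
$$v\mapsto E_{T_{\beta'},\,T_\beta+y}\,\Pi_{k,l+1}(v\otimes\Omega)$$
that is an isometry. The output is the factor $V$ of $\Omega$.

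On $\mathcal T_{(\alpha,\beta)}\otimes\bar V$, the projector $F=E_{T_\beta+y}\Pi_{k,l+1}$ selects the component $(\alpha,\beta')$. By Schur's lemma, every unit vector $v\in\mathcal T_{(\alpha,\beta)}$ satisfies
$$\|F(v\otimes\Omega)\|^2=\frac{\dim\mathcal Q_{(\alpha,\beta')}}{d\,\dim\mathcal Q_{(\alpha,\beta)}} .$$
For $\alpha=\emptyset$, the hook-content formula gives
$$\frac{\dim\mathcal Q_{\beta'}}{\dim\mathcal Q_\beta}=\frac{(d+\mathrm{ct}(y))\dim\mathcal P_{\beta'}}{(l+1)\dim\mathcal P_\beta}\ge\frac{d-N}N .$$
In Weyl's product formula for this ratio, a nonempty $\alpha$ changes at most $N$ factors. Each of them lies in $[1,1+1/(d-N)]$ before and after the change. The ratio therefore drops by at most a factor of $2$, and $\|F(v\otimes\Omega)\|^2\ge1/(4N)$. Facts 4 and 5 now implement the isometry efficiently.

*Following a path.* For $j=n,\dots,1$, we apply the isometry $\mathcal T_{\tau^j}\to\mathcal T_{\tau^{j-1}}\otimes V$ controlled on the two labels, and then erase $\tau^j$. Given $\tau^{j-1}$, there are $O(N)$ candidates for $\tau^j$, and their isometries have orthogonal ranges. We test each range by undoing its circuit, testing for $\mathcal T_{\tau^j}$ with clean ancillas, and redoing the circuit. These tests determine $\tau^j$ coherently, so it can be erased.

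*Signs.* It remains to show that $\langle\pi'|s_j|\pi\rangle>0$. Young's matrix units satisfy $E_{T,T'}=\sum_zE_{T+z,\,T'+z}$, and $\Pi_{k,l}$ commutes with $S_k\times S_l$. There are three cases.

1. Both steps remove boxes from $\alpha$, first $x$ and then $x'$, leaving $\alpha''$. The composition is $E_{T_{\alpha''}+x'+x,\,T_\alpha}$, and $s_j$ multiplies it from the left by $(k{-}1\ \,k)$. The off-diagonal coefficient of Young's orthogonal form is positive.

2. Both steps add boxes to $\beta$, first $y$ and then $y'$, giving $\beta''$. The composition is a positive multiple of $\Pi_{k,l+2}E_{T_{\beta''},\,T_\beta+y+y'}(v\otimes\Omega\otimes\Omega)$. Exchanging the two outputs is the same as exchanging the two new factors $\bar V$. This multiplies the matrix unit from the right by $(l{+}1\ \,l{+}2)$, so the coefficient is again positive.

3. One step removes $x$ and the other adds $y$. Let $w=(E_{T_{\alpha'}+x,\,T_\alpha}\otimes E_{T_{\beta'},\,T_\beta+y})(v\otimes\Omega)$. Up to the exchange of the outputs, the two orders give positive multiples of $\Pi_{k-1,l+1}w$ and $\Pi_{k,l+1}w$. Their inner product is $\|\Pi_{k,l+1}w\|^2>0$.

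Hence $\zeta=1$ in all cases. ∎

## References

[1] L. Mančinska and E. Theil, Classification and implementation of unitary-equivariant and permutation-invariant quantum channels, arXiv:2510.08154.

[2] D. Bacon, I. Chuang and A. Harrow, The quantum Schur and Clebsch–Gordan transforms: I. Efficient qudit circuits, SODA 2007.

[3] E. Cervero-Martín, L. Mančinska and E. Theil, A memory and gate efficient algorithm for unitary mixed Schur sampling, arXiv:2410.15793.

[4] Q. T. Nguyen, The mixed Schur transform: efficient quantum circuit and applications, arXiv:2310.01613.

[5] D. Grinko, A. Burchardt and M. Ozols, Gelfand–Tsetlin basis for partially transposed permutations, with applications to quantum information, arXiv:2310.02252.

[6] H. Krovi, An efficient high dimensional quantum Schur transform, arXiv:1804.00055; A. Burchardt et al., High-dimensional quantum Schur transforms, arXiv:2509.22640.

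[7] Z. Li, E. Theil, A. Harrow and I. Chuang, Quantum purity amplification for arbitrary eigenstates and multiple outputs, arXiv:2605.21570.

[8] A. Schmidhuber and A. Harrow, Quantum Fourier transforms over unitary groups, arXiv:2612.37677.

[9] S. Yoshida and M. Murao, Optimal complex conjugation of unknown isometry channels, arXiv:2607.29054.

[10] M. Larocca and V. Havlicek, Quantum algorithms for representation-theoretic multiplicities, arXiv:2407.17649; M. Christandl, A. Harrow, G. Panova, P. Posta and M. Walter, Plethysm is in #BQP, arXiv:2602.08441.

[11] E. Date, M. Jimbo and T. Miwa, Representations of $U_q(\mathfrak{gl}(n,\mathbb C))$ at $q=0$ and the Robinson–Schensted correspondence, in *Physics and Mathematics of Strings*, World Scientific, 1990.

[12] S. Berg, A quantum algorithm for the quantum Schur–Weyl transform, arXiv:1205.3928.

[13] D. Aharonov and A. Ta-Shma, Adiabatic quantum state generation and statistical zero knowledge, STOC 2003.

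[14] A. Klimyk and K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.

[15] M. Gould and P. Isaac, Invariants and matrix elements of the quantum group $U_q[gl(n,\mathbb C)]$ revisited, arXiv:1811.00229.

[16] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[17] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, STOC 2019.

[18] R. Beals, Quantum computation of Fourier transforms over symmetric groups, STOC 1997.

[19] A. Harrow, *Applications of coherent classical communication and the Schur transform to quantum information theory*, PhD thesis, MIT, 2005.

[20] V. Kliuchnikov, Synthesis of unitaries with Clifford+T circuits, arXiv:1306.3200.

[21] K. Koike, On the decomposition of tensor products of the representations of the classical groups, Adv. Math. 74 (1989).

[22] A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, Selecta Math. 2 (1996).

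[23] A. Knutson, T. Tao and C. Woodward, The honeycomb model of $GL_n(\mathbb C)$ tensor products II, J. Amer. Math. Soc. 17 (2004).

[24] K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, Ann. of Math. 85 (1967).

[25] P. Hayden, A. Maloney, J. Wang and Y. Yang, Quantum minimum description of density matrices, arXiv:2610.06742.

[26] R. Werner, Optimal cloning of pure states, Phys. Rev. A 58 (1998).

[27] H. Narayanan, On the complexity of computing Kostka numbers and Littlewood–Richardson coefficients, J. Algebraic Combin. 24 (2006).
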